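\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\bO{\mathbb{O}}
\def\bA{\mathbb{A}}
\def\bD{\mathbb{D}}
\def\B{\mathfrak{B}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\supp{\mathrm{supp}}
\def\ppg{\mathrm{prop}}
\def\diam{\mathrm{diam}}
\def\Ind{\mathrm{Ind}}
\def\Ad{\mathrm{Ad}}
\def\Id{\mathrm{Id}}
\def\ev{\mathrm{ev}}

\begin{document}

\title[A short proof of the Fu--Zhang theorem]{A short proof of the Fu--Zhang theorem on the equivariant coarse Baum--Connes conjecture}
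\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu and Zhang proved the equivariant coarse Baum--Connes conjecture for actions of a-T-menable groups with controlled distortion and coarsely embeddable quotient. We give a short proof. The obstruction to the conjecture is reached from an elementary $C^*$-algebra by two successive crossed products, one by the group and one by a groupoid that depends only on the quotient. An Eilenberg swindle shows that the elementary algebra has zero $K$-theory, and the theorems of Higson--Kasparov and Tu carry this through the two crossed products.
\end{abstract}

\maketitle

\section{Introduction}

An elliptic operator on a non-compact manifold is rarely Fredholm. It often still has a higher index, which lies in the $K$-theory of a $C^*$-algebra recording the symmetries and the large-scale geometry of the manifold. The Baum--Connes conjecture \cite{BCH94} and its coarse analogue predict this $K$-theory, and Roe \cite{Roe96} placed both in one framework. A proper isometric action of a countable group $\Gamma$ on a discrete metric space $X$ of bounded geometry has an \emph{equivariant index map}
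\begin{equation}\label{eq:index}
\Ind^\Gamma\colon \lim_{r\to\infty}K_*^\Gamma(P_r(X))\longrightarrow K_*(C^*(X)^\Gamma),
\end{equation}
from the equivariant $K$-homology of the Rips complexes to the $K$-theory of the equivariant Roe algebra. The action satisfies the \emph{equivariant coarse Baum--Connes conjecture} if this map is bijective.

Higson and Kasparov \cite{HK01} proved bijectivity for cocompact actions of a-T-menable groups. Yu \cite{Yu00} proved it when $\Gamma$ is trivial and $X$ coarsely embeds into Hilbert space, and Fu and Wang \cite{FW16} extended his theorem to equivariant coarse embeddings. Later work put separate hypotheses on $\Gamma$ and $X/\Gamma$, together with some uniformity of the orbits. In this setting Fu, Wang and Yu \cite{FWY20} obtained injectivity when $\Gamma$ and $X/\Gamma$ are coarsely embeddable. Deng, Fu and Wang \cite{DFW21} obtained bijectivity when $\Gamma$ is moreover amenable, and asked about a-T-menable groups.

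Fu and Zhang answered that question. Following them, we say that the action has \emph{controlled distortion} if one can pick a point $x$ in each orbit so that the maps $\gamma\mapsto\gamma x$ are coarse embeddings of $\Gamma$ with common control functions. The purpose of this paper is to give a short proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{FZ22}}]\label{thm:main}
Let $X$ be a discrete metric space of bounded geometry with a proper isometric action of a countable a-T-menable group $\Gamma$. Suppose that the action has controlled distortion and that $X/\Gamma$ coarsely embeds into Hilbert space. Then the map \eqref{eq:index} is an isomorphism for $*=0,1$.
\end{thm}

The theorems of Higson--Kasparov and Yu are special cases, so any proof has to quote or reprove them. The proof in \cite{FZ22} reworks both. It cuts $X$ into cocompact pieces, builds twisted algebras and index maps from Bott--Dirac operators, and decomposes the twisted algebras by a second Mayer--Vietoris argument. It then runs the Dirac--dual Dirac method to obtain a version of \cite{HK01} for families.

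We quote the two special cases in their published forms with coefficients \cite{HK01,Tu99a}, and use them only to show that crossed products have zero $K$-theory. The conjecture amounts to $K_*(O)=0$ for a standard obstruction algebra $O$. We introduce its analogue $A$ for the family of neighbourhoods of orbits, and its non-equivariant analogue $D$ for a family of balls, one for each orbit. The proof has three steps.
\begin{enumerate}
\item $K_*(O)$ is a retract of $K_*(A\rtimes_rG)$, where $G$ is an a-T-menable groupoid built from $X/\Gamma$ alone. By Tu's theorem it vanishes if $K_*(A)$ does.
\item $K_*(A)$ is a retract of $K_*(D\rtimes_r\Gamma)$. By the Higson--Kasparov theorem it vanishes if $K_*(D\rtimes F)$ does for all finite subgroups $F$.
\item $K_*(D\rtimes F)=0$, by an Eilenberg swindle that contracts simplices.
\end{enumerate}
Uniformity over the orbits is built into the coefficient algebra $D$, so no family version of \cite{HK01} is needed. We do not cut the space or construct any Bott or Dirac map. The argument also applies to every group satisfying the Baum--Connes conjecture with coefficients (Remark \ref{rem:general}).

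Several ingredients come from earlier work. The obstruction algebra and swindles of this kind are due to Yu \cite{Yu97,Yu98}. The use of the Baum--Connes conjecture as a vanishing statement comes from \cite{CEO04,MN06}, and Nishikawa \cite{Nis21} expressed the obstruction for a group as a crossed product of a localisation algebra. The groupoid $G$ is a second countable model of the coarse groupoid of Skandalis, Tu and Yu \cite{STY02}. Treating the base and then the fibres follows the extension theorems of Oyono-Oyono \cite{Oyo01} for groups and of Deng and Guo \cite{DG24} for non-equivariant coarse fibrations; our $A$ is close to a coarse algebra in the sense of \cite{DG24}.

The closest recent work is that of Guo \cite{Guo26}. For free actions he identifies \eqref{eq:index} with the assembly map of a groupoid $G(X,\Gamma)$, and deduces the theorem of \cite{FW16} from Tu's. That groupoid is a-T-menable exactly when $X$ has an equivariant coarse embedding, which Theorem \ref{thm:main} does not assume. By taking two crossed products in turn we avoid this hypothesis. By working with the obstruction algebra we also avoid identifying \eqref{eq:index} with a groupoid assembly map, and the action need not be free.

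Section \ref{sec:pre} fixes notation and states the results we quote. Section \ref{sec:red} introduces $O$ and $A$. Step (1) is carried out in Section \ref{sec:quot}, and steps (2) and (3) in Section \ref{sec:orb}. Section \ref{sec:proof} combines them. A routine separability argument is left to the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notions from coarse geometry}

Throughout, $X$ is a discrete metric space of \emph{bounded geometry}: for each $R$, the closed balls $B(x,R)$ have uniformly bounded cardinality. A countable group $\Gamma$ acts on $X$ properly by isometries. We write $q\colon X\to Y=X/\Gamma$ for the quotient map and set
\[
d(q(x),q(x'))=\min_{\gamma\in\Gamma} d(x,\gamma x').
\]
Balls in $Y$ are images of balls in $X$, so $Y$ has bounded geometry too.

A map $f$ between metric spaces is a \emph{coarse embedding} if $\rho_-(d(a,b))\le d(f(a),f(b))\le\rho_+(d(a,b))$ for some non-decreasing \emph{control functions} $\rho_\pm$ tending to infinity. The group $\Gamma$ carries a proper left-invariant metric. We assume that the action has controlled distortion, and fix points $x_y\in q^{-1}(y)$, $y\in Y$, that witness this. The upper and lower control functions give, respectively:
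\begin{itemize}
\item[(D1)] for each $\gamma\in\Gamma$, the number $R_\gamma=\sup_y d(\gamma x_y,x_y)$ is finite;
\item[(D2)] for each $R$, only finitely many $\gamma$ satisfy $d(\gamma x_y,x_y)\le R$ for some $y$.
\end{itemize}

\subsection{Equivariant localisation algebras}\label{ssec:loc}

Write $|z|\subseteq X$ for the support of a probability measure $z$ on $X$. The \emph{Rips complex} $P_r(X)$ consists of those $z$ with $\diam|z|\le r$. It is a locally finite, finite-dimensional simplicial complex, equipped with the usual spherical metric. For fixed $r>0$ we need only two standard properties of this metric:
\begin{itemize}
\item[(M1)] a bound on $d(z,z')$ gives a bound on $\diam(|z|\cup|z'|)$, and $\|z-z'\|_1\to0$ uniformly as $d(z,z')\to0$;
\item[(M2)] there is $C_r$ such that $d(z,z')\le C_r\|z-z'\|_1$ whenever $z,z'$ lie in a common simplex.
\end{itemize}

The \emph{equivariant Roe algebra} $C^*(P_r(X))^\Gamma$ is the closure of the invariant, locally compact, finite propagation operators on an admissible (that is, ample, covariant and locally free) $P_r(X)$-module; see \cite[Sections 4.5 and 5.2]{WY20}. The \emph{localisation algebra} $C_L^*(P_r(X))^\Gamma$ is the closure of the bounded, uniformly continuous maps $[1,\infty)\to C^*(P_r(X))^\Gamma$ whose propagation tends to $0$. Let $\ev$ denote evaluation at $1$. We use the following equivariant form of Yu's theorem \cite{Yu97}.

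\begin{prop}[{\cite[Section 2]{FWY20}}]\label{prop:loc}
The local index maps $K_*^\Gamma(P_r(X))\to K_*(C_L^*(P_r(X))^\Gamma)$ are isomorphisms. They identify \eqref{eq:index} with
\[
\ev_*\colon\lim_{r\to\infty}K_*(C_L^*(P_r(X))^\Gamma)\longrightarrow\lim_{r\to\infty}K_*(C^*(P_r(X))^\Gamma).
\]
\end{prop}

\subsection{$K$-theory of crossed products}

We first record two elementary facts.

\begin{lem}[{see \cite[Section 2.7]{WY20}}]\label{lem:K}
Let $\phi,\phi'\colon C\to C'$ be $*$-homomorphisms. If their images are orthogonal, then $(\phi+\phi')_*=\phi_*+\phi'_*$ on $K$-theory. If $v$ is a partial isometry in the multiplier algebra of $C'$ and $v^*v\phi(c)=\phi(c)$ for all $c$, then $(\Ad_v\circ\phi)_*=\phi_*$.
\end{lem}

In this paper an \emph{ample groupoid} is a second countable, locally compact, Hausdorff, \'etale groupoid $G$ whose unit space $G^{(0)}$ is compact and totally disconnected. It is \emph{a-T-menable} if there is a proper continuous function $\psi\colon G\to[0,\infty)$ of negative type. Negative type means that $\psi$ vanishes on units, that $\psi(g^{-1})=\psi(g)$, and that $\sum c_ic_j\psi(g_i^{-1}g_j)\le0$ whenever $g_1,\dots,g_n$ have a common range and the real numbers $c_i$ sum to $0$. Countable groups are ample groupoids, and for them this is the usual notion.

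\begin{prop}[{\cite{HK01} for groups, \cite{Tu99a} in general}]\label{prop:HKT}
If $G$ is an a-T-menable ample groupoid, then the assembly map $K_*^{\mathrm{top}}(G;C)\to K_*(C\rtimes_rG)$ is an isomorphism for every separable $G$-$C^*$-algebra $C$.
\end{prop}

\begin{prop}[{\cite{CEO04} for groups, \cite{Bon20} in general}]\label{prop:GD}
Let $G$ be an ample groupoid and $C$ a separable $G$-$C^*$-algebra such that
\begin{equation}\label{eq:local}
K_*(C|_H\rtimes H)=0\quad\text{for every compact open subgroupoid }H\subseteq G.
\end{equation}
Then $K_*^{\mathrm{top}}(G;C)=0$.
\end{prop}

Here $C|_H=\chi_{H^{(0)}}C$. Proposition \ref{prop:GD} is the going-down principle \cite[Theorem B]{Bon20} for the element $0\in KK^G(C,C)$, with its hypothesis rewritten by the Green--Julg isomorphism \cite{Tu99b}. For a group, the compact open subgroupoids are the finite subgroups. We use the two propositions only through the following consequence.

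\begin{cor}\label{cor:van}
Let $G$ be an a-T-menable ample groupoid and $C$ any $G$-$C^*$-algebra satisfying \eqref{eq:local}. Then $K_*(C\rtimes_rG)=0$.
\end{cor}

This is immediate for separable $C$. Appendix \ref{sec:app} removes the separability assumption.

\section{Reduction}\label{sec:red}

In this section we restate Theorem \ref{thm:main} as the vanishing of the $K$-theory of one algebra, and introduce three of its subalgebras.

\subsection{The obstruction algebra}

Let $Z$ be the countable set of finitely supported, rational-valued probability measures on $X$. Put
\[
S_0=Z\times\NN\times Y,\qquad S=Z\times\NN\times Y\times\Gamma,
\]
where $0\in\NN$. The group acts on $S_0$ through the first coordinate, and freely on $S$ by $\gamma(z,n,y,g)=(\gamma z,n,y,\gamma g)$. One should think of $z$ as a position and of the other coordinates as labels.

Bounded functions of the coordinates act on $\ell^2(S_0)$ and $\ell^2(S)$ by multiplication. For $K\subseteq X$ let $Z(K)=\{z\in Z:|z|\subseteq K\}$. For an operator $T$ on either Hilbert space set
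\begin{align*}
\supp(T)&=\{(z,z')\in Z\times Z:\chi_zT\chi_{z'}\ne0\},\\
\ppg_1(T)&=\sup\{\|z-z'\|_1:(z,z')\in\supp(T)\}\in[0,2].
\end{align*}

\begin{defn}
A \emph{controlled path} on $S$ is a bounded, uniformly norm continuous map $T\colon\RR\to\B(\ell^2(S))$, equal to $0$ for $t\le1$, such that:
\begin{itemize}
\item[(P1)] there is $r>0$, called a \emph{scale} of $T$, with $\diam(|z|\cup|z'|)\le r$ for all $t$ and all $(z,z')\in\supp(T(t))$;
\item[(P2)] $\ppg_1(T(t))\to0$ as $t\to\infty$;
\item[(P3)] $\chi_{Z(K)}T(t)$ and $T(t)\chi_{Z(K)}$ are compact for all $t$ and all finite $K\subseteq X$.
\end{itemize}
We say that $T$ \emph{lives on} a subset $E\subseteq S$ if $T=\chi_ET\chi_E$. The same terms are used for $S_0$. Let $\bO$ be the $*$-algebra of $\Gamma$-invariant controlled paths on $S$, and $O$ its closure in the supremum norm.
\end{defn}

\begin{lem}\label{lem:obs}
If $K_*(O)=0$, then \eqref{eq:index} is an isomorphism.
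\end{lem}

\begin{proof}
The subspaces $\cH_r=\chi_{Z\cap P_r(X)}\ell^2(S)$ are admissible $P_r(X)$-modules and increase with $r$. Use them to form the algebras in Proposition \ref{prop:loc}, and let $J_r$ be the kernel of the surjection $\ev$ at scale $r$. By the six-term sequence it suffices to show $\lim_rK_*(J_r)=0$. We check that $\overline{\bigcup_rJ_r}=O$, where paths are extended by zero.

The paths in $J_r$ whose propagation is bounded in $t$ and tends to $0$ are dense in $J_r$. Indeed, on an initial compact interval one can approximate by a piecewise linear path that starts at $0$ and has vertices of finite propagation. By (M1), such paths satisfy (P1) and (P2), while (P3) is local compactness. So $J_r\subseteq O$. Conversely, an element of $\bO$ of scale $r$ acts on $\cH_r$, and lies in $J_r$ by (M2).
\end{proof}

\subsection{Matching labels with positions}

For $R>0$ consider the $\Gamma$-invariant sets
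\begin{align*}
S_R&=\{(z,n,y,g)\in S: q(|z|)\subseteq B(y,R)\},\\
S'_R&=\{(z,n,y,g)\in S: |z|\subseteq B(gx_y,R)\}\subseteq S_R.
\end{align*}

\begin{defn}
Define $*$-algebras $\bO\supseteq\bO'\supseteq\bA\supseteq\bA'$ by
\begin{align*}
\bO'&=\{T\in\bO: T\text{ lives on some }S_R\},\\
\bA&=\{T\in\bO': T\text{ commutes with }\ell^\infty(Y)\},\\
\bA'&=\{T\in\bA: T\text{ lives on some }S'_R\},
\end{align*}
and write $O'$, $A$, $A'$ for the closures of the last three.
\end{defn}

Thus an element of $\bA$ is a uniform family of invariant paths indexed by $y\in Y$, with the $y$-th path supported near the orbit $q^{-1}(y)$.

\begin{lem}\label{lem:label}
The inclusions $O'\subseteq O$ and $A'\subseteq A$ induce split surjections on $K$-theory.
\end{lem}

\begin{proof}
Let $s_i=(z_i,n_i,y_i,g_i)$, $i\in\NN$, be representatives of the $\Gamma$-orbits in $S$. Choose $p_i\in|z_i|$, and $g_i'\in\Gamma$ with $d(p_i,g_i'x_{y_i})=d(q(p_i),y_i)$. As $\Gamma$ acts freely on $S$, the assignments
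\[
s_i\mapsto(z_i,i,q(p_i),g_i)\qquad\text{and}\qquad s_i\mapsto(z_i,i,y_i,g_i')
\]
extend to equivariant injections $S\to S$. Let $V$ and $V'$ be the corresponding isometries of $\ell^2(S)$.

The first injection preserves $z$, so $V$ is a multiplier of $O$. If $T\in\bO$ has scale $r$, then $VTV^*$ lives on $S_r$. Hence $\Ad_V\colon O\to O$ factors through $O'$.

The second injection preserves $z$ and $y$, so $V'$ is a multiplier of $A$. If $T\in\bA$ has scale $r$ and lives on $S_R$, then $V'TV'^*$ lives on $S'_{R+r}$. Hence $\Ad_{V'}\colon A\to A$ factors through $A'$.

Both maps induce the identity on $K$-theory by Lemma \ref{lem:K}.
\end{proof}

\section{The crossed product over the quotient}\label{sec:quot}

This section is the only place where the coarse embedding is used. Its goal is the following.

\begin{prop}\label{prop:quot}
Suppose that $Y$ coarsely embeds into Hilbert space. If $K_*(A)=0$, then $K_*(O)=0$.
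\end{prop}

For each integer $R$, join distinct points of $Y$ at distance at most $R$ by an edge. This graph has bounded degree, so its edges split into finitely many matchings, and each matching defines an involution of $Y$. Let $W$ be the countable group generated by all these involutions, for all $R$. Every $w\in W$ moves points a bounded distance, and every set $\{(y,y'):d(y,y')\le R\}$ is covered by the graphs of finitely many elements of $W$. We let $W$ act unitarily on $\ell^2(S)$ through the coordinate $y$.

\begin{lem}\label{lem:span}
The group $W$ normalises $\bA$, and $\bO'$ is spanned by the products $aw$ with $a\in\bA$ and $w\in W$.
\end{lem}

\begin{proof}
Each $w$ commutes with $\Gamma$, preserves $z$, normalises $\ell^\infty(Y)$, and carries every $S_R$ into some $S_{R'}$. So $w\bA w^{-1}=\bA$ and $\bA w\subseteq\bO'$.

Let $T\in\bO'$ have scale $r$ and live on $S_R$. Then $\chi_yT\chi_{y'}=0$ unless $d(y,y')\le2R+r$. Partition the set of such pairs into finitely many sets $\{(y,w_i^{-1}y):y\in Y_i\}$, with $w_i\in W$ and $Y_i\subseteq Y$. Then
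\[
T=\sum_ia_iw_i,\qquad\text{where}\quad a_i=\sum_{y\in Y_i}\chi_yTw_i^{-1}\chi_y .
\]
Taking the block diagonal over $Y_i$ is contractive and equivariant, does not enlarge supports, and preserves compactness. Hence $a_i\in\bA$.
\end{proof}

The construction of the groupoid in the next lemma follows \cite{STY02}.

\begin{lem}\label{lem:groupoid}
Let $\xi$ be a coarse embedding of $Y$ into Hilbert space. There is an a-T-menable ample groupoid $G$ with trivial isotropy groups, acting on $A$, such that $O'\cong A\rtimes_rG$.
\end{lem}

\begin{proof}
\emph{The groupoid.} For $w\in W$ let $Y^w$ be its fixed point set, and let $\psi_w(y)=\|\xi(wy)-\xi(y)\|^2$, a bounded function on $Y$. A graph of degree at most two is $3$-colourable, so $Y\setminus Y^w$ splits into three sets $U$ with $wU\cap U=\emptyset$. Choose a countable $W$-invariant Boolean algebra of subsets of $Y$ which contains the singletons and, for every $w$, these three sets and the sets $\{\psi_w\le c\}$ for $c\in\QQ$.

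Its Stone space $\Omega$ is a totally disconnected, compact, metrisable $W$-space containing $Y$ as a dense subset, and each $\psi_w$ extends continuously to $\Omega$. The closures of the three sets contain no fixed point of $w$. So the fixed point set of $w$ in $\Omega$ is the clopen set $\overline{Y^w}$.

Let $G$ be the orbit equivalence relation of $W$ on $\Omega$. It is the union of the graphs $[w]=\{(w\omega,\omega):\omega\in\Omega\}\cong\Omega$, and $[w]\cap[w']$ is clopen in both $[w]$ and $[w']$. Declaring each $[w]$ to be open therefore makes $G$ an ample groupoid, in particular a Hausdorff one. Its isotropy groups are trivial, and $Y\times Y$ is dense in it.

\emph{A-T-menability.} The functions $\psi_w$ on the sets $[w]$ glue to a continuous function $\psi$ on $G$ which extends $\|\xi(y)-\xi(y')\|^2$. It is symmetric and vanishes on units. If $\sum c_i=0$, then the continuous function $\omega\mapsto\sum c_ic_j\psi(w_i\omega,w_j\omega)$ equals $-2\|\sum c_i\xi(w_iy)\|^2$ at $y\in Y$. So $\psi$ is of negative type. Each open set $\{\psi<c\}$ lies in the closure of its intersection with $Y\times Y$. Since $\xi$ is a coarse embedding, that intersection is covered by finitely many of the compact sets $[w]$. So $\psi$ is proper.

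\emph{The crossed product.} The algebra $C(\Omega)\subseteq\ell^\infty(Y)$ acts unitally on $A$ by central multipliers, compatibly with the automorphisms $\Ad_w$. Moreover $\Ad_w$ is the identity on $\chi_{Y^w}A$. Hence letting $[w]$ act by $\Ad_w$ defines an action of $G$ on $A$. The convolution algebra of compactly supported sections is spanned by the sections $a1_{[w]}$ with $a\in A$ and $w\in W$.

Evaluation at all $t$ represents $O$ faithfully on $\ell^2(Y)\otimes\cK$, where $\cK=\bigoplus_{t\in\RR}\ell^2(Z\times\NN\times\Gamma)$. In this picture $A\subseteq\ell^\infty(Y,\B(\cK))$, and $W$ acts on it by translation. Fix $y\in Y$. The arrows of $G$ with source $y$ form the set $Y\times\{y\}$. So the regular representation induced from $a\mapsto a(y)$ acts on $\ell^2(Y)\otimes\cK$, and it is given by
\[
\big((a1_{[w]})\eta\big)(y')=a(y')\,\eta(w^{-1}y').
\]
In other words it sends $a1_{[w]}$ to $aw$, whichever $y$ was chosen. The representations $a\mapsto a(y)$ are jointly faithful on $A$, so the induced ones are jointly faithful on $A\rtimes_rG$. Thus $A\rtimes_rG$ is isomorphic to the closed span of the products $aw$, which is $O'$ by Lemma \ref{lem:span}.
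\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quot}]
We verify \eqref{eq:local} for $A$. Let $H\subseteq G$ be a compact open subgroupoid. The image of $H\setminus H^{(0)}$ in $\Omega\times\Omega$ is compact and misses the diagonal. So $H^{(0)}$ is a union of clopen sets $U_1,\dots,U_k$, each meeting every $H$-orbit at most once. The $H$-saturation of a clopen set is clopen, and hence
\[
U=\bigcup_i\Big(U_i\setminus H\cdot\bigcup_{j<i}U_j\Big)
\]
is a clopen set meeting every $H$-orbit exactly once. It follows that $\chi_U$ cuts out a full corner of $A|_H\rtimes H$, and that this corner is $\chi_UA$. The latter is a direct summand of $A$, so it has zero $K$-theory. This proves \eqref{eq:local}.

Corollary \ref{cor:van} and Lemma \ref{lem:groupoid} now give $K_*(O')=0$, and Lemma \ref{lem:label} gives $K_*(O)=0$.
\end{proof}

\section{The crossed product along the orbits}\label{sec:orb}

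We now use controlled distortion to prove the following.

\begin{prop}\label{prop:orb}
If $\Gamma$ is a-T-menable, then $K_*(A)=0$.
\end{prop}

\subsection{The coefficient algebra}

For $R>0$ let
\[
E_R=\{(z,n,y)\in S_0:|z|\subseteq B(x_y,R)\}.
\]

\begin{defn}
Let $\bD$ be the $*$-algebra of controlled paths on $S_0$ that commute with $\ell^\infty(Y)$ and live on some $E_R$. Let $D$ be its closure.
\end{defn}

No invariance is required here. For a path $b=(b_y)_{y\in Y}$ that commutes with $\ell^\infty(Y)$ and lives on $E_R$, condition (P1) is automatic. Condition (P3) says that every $b_y(t)$ is compact, because a finite set meets only finitely many of the balls $B(x_y,R)$.

Let $u_\gamma$ be the unitary by which $\gamma$ acts on $\ell^2(S_0)$. By (D1) we have $\gamma E_R\subseteq E_{R+R_\gamma}$. Hence $\gamma\cdot b=u_\gamma bu_\gamma^*$ defines an action of $\Gamma$ on $\bD$ and on $D$.

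\begin{lem}\label{lem:cross}
There is an isomorphism $A'\cong D\rtimes_r\Gamma$.
\end{lem}

\begin{proof}
Write paths on $S=S_0\times\Gamma$ as $\Gamma$-by-$\Gamma$ matrices of paths on $S_0$. Such a matrix $T$ is invariant if and only if $T_{g,g\gamma}=g\cdot T_{e,\gamma}$ for all $g$ and $\gamma$. The regular representation of $D\rtimes_r\Gamma$ is isometric, and it sends $b\gamma$ to the matrix with entries $g\cdot b$ at the places $(g,g\gamma)$ and $0$ elsewhere. It suffices to show that these matrices, for $b\in\bD$ and $\gamma\in\Gamma$, span $\bA'$.

Suppose that $b\in\bD$ lives on $E_R$. The matrix of $b\gamma$ is invariant, commutes with $\ell^\infty(Y)$, has scale $2R$ and satisfies (P2). It lives on $S'_{R+R_\gamma}$ by (D1). It satisfies (P3) because a finite set meets $B(gx_y,R)$ for only finitely many pairs $(g,y)$. So it belongs to $\bA'$.

Conversely, let $T\in\bA'$ have scale $r$ and live on $S'_R$. If $(z,z')$ is in the support of the $y$-th block of $T_{e,\gamma}(t)$, then
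\[
|z|\subseteq B(x_y,R),\qquad |z'|\subseteq B(\gamma x_y,R),\qquad \diam(|z|\cup|z'|)\le r .
\]
Therefore $T_{e,\gamma}$ lives on $E_{R+r}$ and belongs to $\bD$. Also $d(x_y,\gamma x_y)\le2R+r$, so by (D2) only finitely many $T_{e,\gamma}$ are non-zero. By invariance, $T$ is the matrix of the finite sum $\sum_\gamma T_{e,\gamma}\,\gamma$.
\end{proof}

\subsection{An Eilenberg swindle}

It remains to treat finite subgroups. We add up all delayed copies $b(t-k)$ of a path $b$. Recently started copies may have large propagation, so we shrink them towards a fixed point of the subgroup.

\begin{lem}\label{lem:swindle}
For every finite subgroup $F\le\Gamma$ we have $K_*(D\rtimes F)=0$.
\end{lem}

\begin{proof}
Let $c_y\in Z$ be the uniform measure on $Fx_y$. It is fixed by $F$ and supported in $B(x_y,R_F)$, where $R_F=\max_{\gamma\in F}R_\gamma$. For integers $k\ge0$ and $m\ge1$ put $\lambda_{k,m}=\max\{m-k,1\}/m\in(0,1]$. Then
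\begin{equation}\label{eq:lambda}
\lambda_{0,m}=1,\qquad|\lambda_{k+1,m}-\lambda_{k,m}|\le\tfrac1m,\qquad|\lambda_{k,m+1}-\lambda_{k,m}|\le\tfrac1m .
\end{equation}
Fix an injection $\iota\colon\NN^3\to\NN$. Since $\lambda_{k,m}>0$, the map
\[
(z,n,y)\longmapsto\big(\lambda_{k,m}z+(1-\lambda_{k,m})c_y,\ \iota(k,m,n),\ y\big)
\]
is an injection of $S_0$ into itself, and it changes $|z|$ only by adding points of $Fx_y$. It therefore defines an isometry $v_{k,m}$ of $\ell^2(S_0)$ which commutes with $F$, with $\ell^\infty(Y)$, and with $\chi_{E_R}$ for $R\ge R_F$. These isometries have pairwise orthogonal ranges. Set $v_k(t)=v_{k,1}$ for $t\le1$, and
\[
v_k(t)=\cos\big(\tfrac\pi2(t-m)\big)\,v_{k,m}+\sin\big(\tfrac\pi2(t-m)\big)\,v_{k,m+1}\qquad\text{for }t\in[m,m+1].
\]
The row $v(t)=(v_0(t),v_1(t),\dots)$ is an isometry $\bigoplus_k\ell^2(S_0)\to\ell^2(S_0)$, and it is a Lipschitz function of $t$.

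For $b\in\bD$ and $s\in[0,1]$ define
\[
\Phi_s(b)(t)=\sum_{k\ge0}v_k(t)\,b(t-k-s)\,v_k(t)^*=v(t)\Big(\bigoplus_{k\ge0} b(t-k-s)\Big)v(t)^*.
\]
This is bounded and uniformly continuous in $(s,t)$, vanishes for $t\le1$, commutes with $\ell^\infty(Y)$ and lives on some $E_R$. For each $t$ the sum is finite, so (P3) holds.

To check (P2), let $t\in[m,m+1]$. By \eqref{eq:lambda} and the bound $\|z-c_y\|_1\le2$, the value of $\ppg_1$ on the $k$-th summand is at most
\[
\lambda_{k,m}\,\ppg_1\big(b(t-k-s)\big)+4/m .
\]
If $t-k-s\ge\sqrt t$, the first term is at most $\sup_{\tau\ge\sqrt t}\ppg_1(b(\tau))$. Otherwise $m-k<\sqrt t+1$, and the first term is at most $2(\sqrt t+1)/m$. Both bounds are independent of $k$ and tend to $0$ as $t\to\infty$. Thus $\Phi_s(b)\in\bD$, and $(\Phi_s)_{s\in[0,1]}$ extends to a homotopy of $F$-equivariant $*$-endomorphisms of $D$.

Next consider the partial isometries $\sigma(t)=\sum_kv_{k+1}(t)v_k(t)^*$, obtained by conjugating the unilateral shift by $v(t)$. By \eqref{eq:lambda}, for $t\in[m,m+1]$ we have
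\[
\ppg_1(\sigma(t))\le4/m\qquad\text{and}\qquad\ppg_1(v_0(t))=0 .
\]
Both $\sigma$ and $v_0$ are Lipschitz in $t$, and they commute with $F$, with $\ell^\infty(Y)$, and with $\chi_{E_R}$ for $R\ge R_F$. So they are $F$-invariant multipliers of $D$. We have $v_0^*v_0=1$ and $\sigma^*\sigma\Phi_1(b)=\Phi_1(b)$, and
\[
\Phi_0=\Ad_{v_0}+\Ad_\sigma\circ\Phi_1,
\]
where the two summands have orthogonal images. These identities pass to $D\rtimes F$. Lemma \ref{lem:K} and homotopy invariance give
\[
(\Phi_0)_*=\Id+(\Phi_1)_*=\Id+(\Phi_0)_*
\]
on $K_*(D\rtimes F)$. Hence this group is zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:orb}]
Lemma \ref{lem:swindle} is condition \eqref{eq:local} for the action of $\Gamma$ on $D$. So $K_*(D\rtimes_r\Gamma)=0$ by Corollary \ref{cor:van}. Then $K_*(A')=0$ by Lemma \ref{lem:cross}, and $K_*(A)=0$ by Lemma \ref{lem:label}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

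\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:orb} gives $K_*(A)=0$, and Proposition \ref{prop:quot} then gives $K_*(O)=0$. By Lemma \ref{lem:obs}, the map \eqref{eq:index} is an isomorphism.
\end{proof}

\begin{rem}\label{rem:general}
The a-T-menability of $\Gamma$ was used only through the conclusion of Proposition \ref{prop:HKT}. So Theorem \ref{thm:main} holds, with the same proof, for every countable group satisfying the Baum--Connes conjecture with coefficients. By Lafforgue's theorem \cite{Laf12} this includes all hyperbolic groups.
\end{rem}

\appendix

\section{Proof of Corollary \ref{cor:van}}\label{sec:app}

Call a $C^*$-subalgebra of $C$ \emph{invariant} if it is a $C(G^{(0)})$-submodule and is preserved by the partial automorphisms attached to compact open bisections of $G$. Since $G$ is second countable, it has only countably many compact open subsets. Hence every countable subset of $C$ lies in a separable invariant subalgebra, and there are only countably many compact open subgroupoids $H$.

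Reduced crossed products preserve inclusions. So $C\rtimes_rG$ is the closure of the directed union of the algebras $C'\rtimes_rG$, where $C'$ runs over the separable invariant subalgebras. The same holds for each $C|_H\rtimes H$.

Let $\kappa\in K_*(C\rtimes_rG)$. By continuity of $K$-theory, $\kappa$ comes from $K_*(C_1\rtimes_rG)$ for some separable invariant $C_1$. Suppose that $C_n$ has been chosen. The groups $K_*(C_n|_H\rtimes H)$ have countably many elements in total, and each of these maps to $0$ in $K_*(C|_H\rtimes H)$ by \eqref{eq:local}. By continuity again, there is a separable invariant $C_{n+1}\supseteq C_n$ such that
\[
K_*(C_n|_H\rtimes H)\longrightarrow K_*(C_{n+1}|_H\rtimes H)
\]
is zero for every $H$. The separable algebra $C_\infty=\overline{\bigcup_nC_n}$ then satisfies \eqref{eq:local}, so $K_*(C_\infty\rtimes_rG)=0$ by Propositions \ref{prop:HKT} and \ref{prop:GD}. As $\kappa$ comes from this group, $\kappa=0$.\qed

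\end{document}
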